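\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
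\DeclareMathOperator{\rank}{rank}

\title[Free rational curves on quiver moduli]{Free rational curves of every degree on quiver moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the moduli space of stable complex representations of an acyclic quiver, for a dimension vector coprime to the stability parameter.
We prove that, in every numerical class, the space of very free rational curves on $X$ is irreducible or empty.
When the unstable locus has codimension at least two, we classify all families of free rational curves on $X$, with no restriction on the degree.
As an application, we determine the minimal rational curves on the moduli space of $3$-Kronecker modules of dimension $(a,a+1)$ for $a\ge2$.
This is a Fano manifold of Picard number one, and its variety of minimal rational tangents is a union of $a(a+1)/2$ linear spaces of dimension $3a-5$.
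\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

Much of the geometry of a Fano variety $X$ is carried by its free rational curves, and a basic problem is to list the irreducible components of $\Mor(\PP^1,X)$ that contain them.
Batyrev's heuristic for Manin's conjecture assumes that there is one such component in each nef class.
This is false in general.
The geometric Manin conjecture of Lehmann and Tanimoto attributes the extra components, in sufficiently positive classes, to special generically finite covers of $X$ \cite{LT,Tanimoto}.

There are now general results in the limit of large degree.
For example, the space of based rational curves on a rationally connected variety is weakly homotopy equivalent to the double loop space after stabilization \cite{Stability}.
Such results do not describe the curves in a given class, and descriptions valid in all degrees are known only for special varieties.
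These include homogeneous spaces \cite{Thomsen,KP}, toric varieties \cite{Bourqui}, del Pezzo surfaces \cite{Testa}, and moduli spaces of rank two bundles on a curve \cite{Castravet}.
Building on \cite{BLRT}, Burke and Jovinelly show that the very free rational curves of any fixed class on a smooth Fano threefold form an irreducible or empty family \cite{BJ}.

Moduli spaces of quiver representations supply Fano varieties of unbounded dimension and Picard number \cite{FRS}.
Among them are Grassmannians, Kronecker moduli spaces, and moduli spaces of point configurations, and in general their automorphism groups have no dense orbit.
In this paper, we solve the above problem for these spaces in every degree, and we prove for them the irreducibility statement of Burke and Jovinelly.

The ground field is $\CC$.
Let $Q$ be an acyclic quiver with Euler form $\langle\,\cdot\,,\cdot\,\rangle$, let $\alpha$ be a dimension vector, and let $\theta$ be a stability parameter for which $\alpha$ is coprime (Setting~\ref{set:main}).
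The moduli space $X$ of $\theta$-stable representations of dimension $\alpha$ is smooth and projective, and it carries a universal representation $\Uc=(\Uc_i)$.
A morphism $f\colon\PP^1\to X$ determines dimension vectors $\alpha^t$ for $t\in\ZZ$ by
\[
 f^*\Uc_i\cong\bigoplus_{t\in\ZZ}\Oc(t)^{\oplus\alpha^t_i}.
\]
We call a sequence $(\alpha^t)$ of dimension vectors with sum $\alpha$ a \emph{type}.
The type of $f$ is independent of the choice of $\Uc$ up to a shift of the index $t$.
We call a type \emph{admissible} if
\begin{equation}\label{eq:admissible}
 \ext(\alpha^t,\alpha^u)=0\quad\text{for }t>u,
 \qquad
 \langle\alpha^t,\alpha^u\rangle=0\quad\text{for }t\ge u+2.
\end{equation}
Here $\ext$ is the dimension of $\Ext^1$ between general representations, which is computed by Schofield's recursion \cite{Schofield}.
An irreducible component of $\Mor(\PP^1,X)$ is \emph{free} if it contains a free morphism.
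The free components are classified as follows.

\begin{thm}[{Theorem~\ref{thm:classification} and Proposition~\ref{prop:fiber}}]\label{intro:classification}
Assume that the unstable representations have codimension at least two in the space of all representations of dimension $\alpha$.
\begin{enumerate}
\item Taking the type of a general member is a bijection from the free components of $\Mor(\PP^1,X)$ to the admissible types up to shift. Every free component is unirational.
\item Let $R$ be the free component of type $(\alpha^t)$, and let $x=[M]\in X$ be a general point. The irreducible components of $\{f\in R\mid f(0)=x\}$ correspond bijectively to those of the variety of decreasing filtrations of $M$ by subrepresentations with graded pieces of dimensions $\alpha^t$.
\end{enumerate}
\end{thm}

Several admissible types may have the same numerical class (Remark~\ref{rem:reducible}).
The next theorem shows that all but at most one of them come from covers of $X$.
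It needs no assumption on the unstable locus or on the size of the class.

\begin{thm}[{Theorem~\ref{thm:veryfree}}]\label{intro:veryfree}
Let $\beta$ be a numerical class of curves on $X$.
\begin{enumerate}
\item The space of very free morphisms $\PP^1\to X$ of class $\beta$ is irreducible or empty.
\item For every free component $R$ of class $\beta$, with at most one exception, a general member of $R$ lifts to the \'etale locus of a generically finite surjection $\pi\colon Y\to X$, where $Y$ is a smooth projective variety with $h^0(K_{Y/X})\ge2$. The covers $\pi$ can be taken from a finite list that is independent of $\beta$.
\end{enumerate}
\end{thm}

If $X$ is weak Fano, it follows that every nonzero class has at most one free Manin component (Remark~\ref{rem:manin}).
Theorem~\ref{intro:veryfree} is a uniqueness statement, and a nef class need not contain any free curve.
We do not treat components without free curves, or curves of positive genus.

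We apply the classification in the smallest degree.
Recall that the \emph{variety of minimal rational tangents} $\Cc_x$ at a general point $x$ is the closure of the set of tangent directions at $x$ of the curves in a free component of least positive degree.
It can be reducible of positive dimension even on a Fano manifold of Picard number one: Iliev and Manivel find exactly three maximal linear spaces through a general point of each of their four varieties of reductions \cite{IM}.
Their variety of dimension six is the first member of the following series.

\begin{thm}[{Theorem~\ref{thm:kronecker}}]\label{intro:kronecker}
For $a\ge2$, let $X$ be the moduli space of stable representations of dimension $(a,a+1)$ of the Kronecker quiver with three arrows. It is a Fano manifold of dimension $a(a+1)$ with $\Pic X=\ZZ H$ and $-K_X=3H$.
The least $H$-degree of a nonconstant free rational curve on $X$ is $a-1$, and exactly one free component has this degree.
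Its variety of minimal rational tangents is a union of $a(a+1)/2$ distinct linear spaces of dimension $3a-5$.
\end{thm}

Thus the dimension of $\Cc_x$ and the number of its components can be simultaneously unbounded in Picard number one.
We know of no earlier examples with this property.

The proofs proceed as follows.
The Harder--Narasimhan filtrations of the bundles $f^*\Uc_i$ combine to a filtration of $f^*\Uc$ by subrepresentations.
For a free component, this gives a filtration of a general representation.
Summation by parts then writes the difference between the expected and the actual dimension of the locus of a given type as a sum of nonnegative terms, whose vanishing is \eqref{eq:admissible}.
This step is a form of the Levi-movability argument of Belkale and Kumar \cite{BK}.
Castravet classifies curves on moduli of bundles by a relative Harder--Narasimhan filtration \cite{Castravet}, and Masamura bounds degrees of curves by summation by parts along the Harder--Narasimhan filtration of a tautological bundle \cite[Proposition~3.5]{Masamura}.

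For Theorem~\ref{intro:veryfree}, we insert between any two consecutive steps of the filtration a subrepresentation $N\subseteq M$ with $\Hom(N,M/N)=0$.
If a general $M$ has another subrepresentation of the same dimension as $N$, we obtain the cover $Y$. The two sections of $K_{Y/X}$ come from an argument of Derksen, Schofield, and Weyman \cite[Section~6]{DSW}.
Otherwise $N$ is a fiber of a subsheaf of $\Uc$, whose degrees on a free curve depend only on the class of the curve.
These degrees determine the type.

\subsubsection*{Organization of the paper}
Section~\ref{sec:prelim} recalls quiver moduli spaces and studies the covers defined by subrepresentations.
Section~\ref{sec:curves} contains the proofs of Theorems~\ref{intro:classification}, \ref{intro:veryfree}, and \ref{intro:kronecker}, in this order.

\section{Preliminaries and spaces of subrepresentations}\label{sec:prelim}

This section sets up the moduli space $X$ and the covers that appear in Theorem~\ref{intro:veryfree}.

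\subsection{Notation and conventions}

Let $Z$ be a smooth projective variety.
A morphism $f\colon\PP^1\to Z$ is \emph{free} if $f^*T_Z$ is nef, and \emph{very free} if $f^*T_Z$ is ample.
Both conditions are open, and constant morphisms count as free.
We use the following facts from \cite[Sections~II.1 and~II.3]{Kollar}.
At a free morphism $f$, the scheme $\Mor(\PP^1,Z)$ is smooth of dimension $\chi(f^*T_Z)$, and evaluation at $0\in\PP^1$ is smooth.
A general deformation of a free morphism avoids any given closed subset of codimension at least two.
The deformations of a very free morphism join two general points of $Z$.

Let $Q$ be a finite acyclic quiver with vertex set $Q_0$.
A representation $M$ consists of vector spaces $M_i$ for $i\in Q_0$ and linear maps $M_e\colon M_i\to M_j$ for the arrows $e\colon i\to j$.
A \emph{family} of representations is defined in the same way with vector bundles.
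For representations $M$ and $N$, the map
\[
 d_{M,N}\colon\bigoplus_i\Hom(M_i,N_i)\longrightarrow\bigoplus_{e\colon i\to j}\Hom(M_i,N_j),
 \qquad (\xi_i)\longmapsto(\xi_jM_e-N_e\xi_i)
\]
has kernel $\Hom(M,N)$ and cokernel $\Ext^1(M,N)$.
The difference of their dimensions is $\langle\dim M,\dim N\rangle$, where
\[
 \langle\gamma,\delta\rangle=\sum_i\gamma_i\delta_i-\sum_{e\colon i\to j}\gamma_i\delta_j.
\]
We write $\ext(\gamma,\delta)$ for the least value of $\dim\Ext^1(M,N)$ with $\dim M=\gamma$ and $\dim N=\delta$. It is attained on a dense open set of pairs.

\begin{setting}\label{set:main}
Let $\alpha\ne0$ be a dimension vector, and let $\theta\colon\ZZ^{Q_0}\to\ZZ$ be a linear form with $\theta(\alpha)=0$.
Assume that $\alpha$ is \emph{coprime}, that is, $\theta(\gamma)\ne0$ whenever $0\le\gamma\le\alpha$ and $\gamma\ne0,\alpha$.
Set
\[
 V=\bigoplus_{e\colon i\to j}\Hom(\CC^{\alpha_i},\CC^{\alpha_j}),
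 \qquad G=\prod_i\GL(\alpha_i).
\]
Let $\g$ be the Lie algebra of $G$, and write $[\xi,v]$ for its action on $V$.
A representation of dimension $\alpha$ is \emph{stable} if $\theta(\dim N)>0$ for each of its nonzero proper subrepresentations $N$.
Assume that the stable locus $V^{\st}\subseteq V$ is nonempty, and set $X=V^{\st}/G$.
\end{setting}

By King's construction \cite{King} (see also \cite{FRS}), $X$ is a smooth projective variety, and $V^{\st}\to X$ is a principal $G/\CC^*$-bundle.
There is a universal family $\Uc$ on $X$, and morphisms to $X$ correspond to families of stable representations up to isomorphism and twist by a line bundle.
If $\theta(\gamma)=\sum_i\theta_i\gamma_i$, then $H=\bigotimes_i(\det\Uc_i)^{\otimes\theta_i}$ is ample.
The tangent sequence of the principal bundle reads
\begin{equation}\label{eq:euler}
 0\longrightarrow\Oc_X\longrightarrow\bigoplus_i\Uc_i^\vee\otimes\Uc_i
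 \xrightarrow{d_{\Uc,\Uc}}\bigoplus_{e\colon i\to j}\Uc_i^\vee\otimes\Uc_j\longrightarrow T_X\longrightarrow0.
\end{equation}

\subsection{Spaces of subrepresentations}

For $0\le\nu\le\alpha$, let $V_\nu$ be the variety of pairs $(M,N)$ in which $M\in V$ and $N\subseteq M$ is a subrepresentation of dimension $\nu$.
It is a vector bundle over a product of Grassmannians, so it is smooth and irreducible, of dimension $\dim V+\langle\nu,\alpha-\nu\rangle$.
The projection $V_\nu\to V$ is projective, and the kernel of its differential at $(M,N)$ is $\Hom(N,M/N)$ \cite[Section~3]{Schofield}.

Restricting to $V^{\st}$ and dividing by $G$, we obtain a morphism
\[
 \pi_\nu\colon X_\nu\longrightarrow X,
\]
where $X_\nu$ is empty or a smooth projective variety.
On $X_\nu$ there is a tautological exact sequence of families $0\to\Nc\to\pi_\nu^*\Uc\to\Wc\to0$.

\begin{lem}\label{lem:cover}
In Setting~\ref{set:main}, assume that $\pi_\nu$ is surjective and generically finite of degree at least two.
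Then $h^0(X_\nu,K_{X_\nu/X})\ge2$.
\end{lem}

\begin{proof}
We have $\langle\nu,\alpha-\nu\rangle=0$.
Hence, for families $\mathcal A$ and $\mathcal B$ on $X_\nu$ of dimensions $\nu$ and $\alpha-\nu$, the source and the target of $d_{\mathcal A,\mathcal B}$ have the same rank.
Its determinant is a section of
\[
 L(\mathcal A,\mathcal B)=\bigotimes_{e\colon i\to j}\det(\mathcal A_i^\vee\otimes\mathcal B_j)\otimes\bigotimes_i\det(\mathcal A_i^\vee\otimes\mathcal B_i)^{-1},
\]
which vanishes exactly where there is a nonzero homomorphism from the fiber of $\mathcal A$ to that of $\mathcal B$.
The variety $X_\nu$ is the zero scheme, of the expected codimension, of a section of $\bigoplus_{e\colon i\to j}\Nc_i^\vee\otimes\Wc_j$ on a product of Grassmann bundles over $X$.
Adjunction gives $K_{X_\nu/X}\cong L(\Nc,\Wc)$.

Let $M$ be a general representation, let $N^{(1)}\ne N^{(2)}$ be subrepresentations of dimension $\nu$, and set $W^{(k)}=M/N^{(k)}$.
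Since $\pi_\nu$ is \'etale over $[M]$, we have $\Hom(N^{(k)},W^{(k)})=0$.
For $k\ne l$, the natural map $N^{(k)}\to W^{(l)}$ is nonzero.
The formula $\det(E^\vee\otimes F)\cong(\det E)^{-\rank F}\otimes(\det F)^{\rank E}$ gives
\[
 L(\Nc,\Wc)\cong L(N^{(k)},\Wc)\otimes L(\Nc,W^{(k)}),
\]
where $N^{(k)}$ and $W^{(k)}$ are regarded as constant families.
Thus
\[
 \sigma_k=\det d_{N^{(k)},\Wc}\cdot\det d_{\Nc,W^{(k)}}
\]
is a section of $K_{X_\nu/X}$.
It is nonzero at $(M,N^{(l)})$ if and only if $k=l$, so $\sigma_1$ and $\sigma_2$ are linearly independent.
\end{proof}

\section{Free rational curves on quiver moduli spaces}\label{sec:curves}

We work in Setting~\ref{set:main} for the rest of the paper.
We first parametrize the morphisms of a given type, then decide which types give free components, and finally compare the components within one class.

\subsection{Morphisms of a given type}\label{ss:types}

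Fix a type $\tau=(\alpha^t)_{t\in\ZZ}$, and choose gradings $\CC^{\alpha_i}=\bigoplus_t\CC^{\alpha_i^t}$.
They induce gradings $\g=\bigoplus_w\g^w$ and $V=\bigoplus_wV^w$, in which an element of weight $w$ raises the index $t$ by $w$.
We write $V^{\ge w}$, $V^{>w}$, $\g^{>w}$, and so on for the partial sums.
An element $v^0\in V^0$ is a direct sum of representations $M^t$ of dimensions $\alpha^t$, and
\begin{equation}\label{eq:graded}
 [\,\cdot\,,v^0]\colon\g^{-w}\longrightarrow V^{-w}
 \quad\text{is the map}\quad\bigoplus_td_{M^t,M^{t-w}}.
\end{equation}
An element of $v^0+V^{>0}$ is a representation with a decreasing filtration whose graded pieces are the $M^t$.
For $w\ge1$, set
\[
 e_w=\dim\g^{-w}-\dim V^{-w}=\sum_t\langle\alpha^t,\alpha^{t-w}\rangle,
 \qquad s_w=\sum_{w'\ge w}e_{w'}.
\]

The families on $\PP^1$ with underlying bundles $\bigoplus_t\Oc(t)^{\oplus\alpha_i^t}$ form the vector space
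\[
 A_\tau=\bigoplus_{w\ge0}V^w\otimes H^0(\PP^1,\Oc(w)).
\]
In an affine coordinate $z$, an element of $A_\tau$ is a polynomial $v(z)=v^0+v^1(z)+v^2(z)+\dotsb$, where $v^w(z)$ has values in $V^w$ and degree at most $w$.
In particular, $v^0$ is constant.
The product $\Gamma_\tau$ of the automorphism groups of the underlying bundles acts on $A_\tau$.
It is an open subset of $\bigoplus_{w\ge0}\g^w\otimes H^0(\PP^1,\Oc(w))$, and so it is connected.

Let $A_\tau^{\st}\subseteq A_\tau$ be the open set of families that are stable at every point of $\PP^1$.
The image of $A_\tau^{\st}\to\Mor(\PP^1,X)$ is the set of morphisms whose type is a shift of $\tau$.
We denote its closure by $R_\tau$.

\begin{lem}\label{lem:dimension}
Assume that $A_\tau^{\st}\ne\emptyset$, and let $f$ be a morphism of type $\tau$.
Then $R_\tau$ is irreducible and unirational, and
\[
 \chi(f^*T_X)-\dim R_\tau=\sum_{w\ge2}(w-1)e_w=\sum_{w\ge2}s_w.
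\]
\end{lem}

\begin{proof}
The first assertion holds because $A_\tau$ is a vector space.
Two elements of $A_\tau^{\st}$ have the same degrees, so they define the same morphism if and only if they are isomorphic, that is, lie in the same $\Gamma_\tau$-orbit.
The stabilizers consist of the scalars, since stable representations have only scalar endomorphisms.
Hence
\[
 \dim R_\tau=1+\sum_{w\ge0}(w+1)(\dim V^w-\dim\g^w).
\]
By \eqref{eq:euler}, the same expression with the sum over all $w\in\ZZ$ equals $\chi(f^*T_X)$.
Subtraction gives the first equality, and summation by parts gives the second.
\end{proof}

\subsection{Classification of the free components}

We now show that the free components are the varieties $R_\tau$ with $\tau$ admissible.
One implication holds without any assumption on the unstable locus.

\begin{prop}\label{prop:necessary}
Every free component of $\Mor(\PP^1,X)$ equals $R_\tau$ for a type $\tau$, which is unique up to shift and admissible.
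\end{prop}

\begin{proof}
Let $R$ be a free component.
The images of the sets $A_\tau^{\st}$, for $\tau$ up to shift, partition $\Mor(\PP^1,X)$ into countably many irreducible constructible sets.
Exactly one of them contains a dense open subset of $R$, and then $R=R_\tau$.

Evaluation at $0$ maps $R$ dominantly to $X$, and $v(0)\in V^{\ge0}$ for every element of $A_\tau$.
Hence the action map $G\times V^{\ge0}\to V$ is dominant.
By generic smoothness and equivariance, there is $v\in V^{\ge0}$ with $[\g,v]+V^{\ge0}=V$.
For $w\ge1$, the map $[\,\cdot\,,v]$ sends $\g^{>-w}$ into $V^{>-w}$, and $V^{>-w}\supseteq V^{\ge0}$.
It therefore induces a surjection
\[
 \phi_w\colon\g/\g^{>-w}\longrightarrow V/V^{>-w},
\]
whose kernel has dimension $s_w$. In particular, $s_w\ge0$.

A general $f\in R$ is free, so $\dim R=\chi(f^*T_X)$.
Lemma~\ref{lem:dimension} now shows that $s_w=0$ for all $w\ge2$, that is, $\phi_w$ is bijective for $w\ge2$.
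For $w\ge1$, the map $\phi_w$ restricts on $\g^{-w}$ to the map \eqref{eq:graded} defined by the component $v^0$ of $v$, and it induces the bijection $\phi_{w+1}$ on the quotients.
By the snake lemma, \eqref{eq:graded} has the same kernel and cokernel as $\phi_w$.
Thus $d_{M^t,M^u}$ is surjective for $t>u$ and bijective for $t\ge u+2$, which gives \eqref{eq:admissible}.
\end{proof}

For an admissible type $\tau$, let $V^0_\circ\subseteq V^0$ be the dense open set on which $\Ext^1(M^t,M^u)=0$ for all $t>u$.
On this set we also have $\Hom(M^t,M^u)=0$ for $t\ge u+2$.
For every $v\in V^0_\circ+V^{>0}$, the map $\g/\g^{\ge0}\to V/V^{\ge0}$ induced by $[\,\cdot\,,v]$ is block triangular, and its diagonal blocks \eqref{eq:graded} are surjective.
Hence the action map
\begin{equation}\label{eq:action}
 G\times(V^0_\circ+V^{>0})\longrightarrow V
\end{equation}
is smooth.

\begin{thm}\label{thm:classification}
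In Setting~\ref{set:main}, assume that $V\setminus V^{\st}$ has codimension at least two in $V$.
Then $\tau\mapsto R_\tau$ is a bijection from the admissible types up to shift to the free components of $\Mor(\PP^1,X)$, and these components are unirational.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:dimension} and Proposition~\ref{prop:necessary}, we only need to show that $R_\tau$ is a free component when $\tau$ is admissible.

Since \eqref{eq:action} is smooth, the unstable points have codimension at least two in $V^0_\circ+V^{>0}$.
Let $A_\tau^\circ\subseteq A_\tau$ be the open set where $v^0\in V^0_\circ$.
For each $p\in\PP^1$, evaluation at $p$ is a surjective linear map $A_\tau\to V^{\ge0}$, once a trivialization of $\Oc(1)$ at $p$ is chosen.
Hence the families in $A_\tau^\circ$ that are unstable at $p$ have codimension at least two.
As $p$ varies on a curve, a general element of $A_\tau^\circ$ lies in $A_\tau^{\st}$.

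Let $f$ be the morphism given by such an element.
By \eqref{eq:euler}, $H^1(f^*T_X(-1))$ is the cokernel of
\[
 \bigoplus_{w\ge1}\g^{-w}\otimes H^1(\Oc(-w-1))\longrightarrow\bigoplus_{w\ge1}V^{-w}\otimes H^1(\Oc(-w-1)).
\]
This map is block triangular, and its diagonal blocks are the surjections \eqref{eq:graded} tensored with the identity.
So the cokernel vanishes and $f$ is free.
Finally, $e_w=0$ for $w\ge2$, and Lemma~\ref{lem:dimension} gives $\dim R_\tau=\chi(f^*T_X)$.
Thus $R_\tau$ is the component of $\Mor(\PP^1,X)$ through $f$.
\end{proof}

For $M\in V$, let $\Fl_\tau(M)$ be the variety of decreasing filtrations of $M$ by subrepresentations with graded pieces of dimensions $\alpha^t$.
Let $P\subseteq G$ be the parabolic subgroup with Lie algebra $\g^{\ge0}$.
The fiber of $G\times V^{\ge0}\to V$ over $M$ is
\[
 G_M=\{g\in G\mid g^{-1}M\in V^{\ge0}\},
\]
and it is a principal $P$-bundle over $\Fl_\tau(M)$.

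\begin{prop}\label{prop:fiber}
Let $R_\tau$ be a free component, let $x=[M]\in X$ be general, and set $R_{\tau,x}=\{f\in R_\tau\mid f(0)=x\}$.
Then the irreducible components of $R_{\tau,x}$ correspond bijectively to those of $\Fl_\tau(M)$.
\end{prop}

\begin{proof}
Set $O_x=G\cdot M\cap V^{\ge0}$, and let $A_x\subseteq A_\tau$ be the set of families with $v(0)\in O_x$.
Then $G_M\to O_x$ is a $\CC^*$-bundle, and $A_x\to O_x$ is an affine space bundle.
So the irreducible components of $\Fl_\tau(M)$, $G_M$, $O_x$, and $A_x$ correspond to each other.

The set $A_x$ is a general fiber of a dominant morphism from an open subset of $A_\tau$ to $X$.
Hence it is smooth of pure dimension $\dim A_\tau-\dim X$, the subset $A_x\cap A_\tau^{\st}$ is dense in it, and the image of this subset is dense in $R_{\tau,x}$.
The components of $A_x$ are disjoint, and each is preserved by the connected group $\Gamma_\tau$.
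Since the fibers of $A_\tau^{\st}\to R_\tau$ are $\Gamma_\tau$-orbits, these components have pairwise disjoint images, each constructible and irreducible of dimension $\dim R_\tau-\dim X$.
The closures of the images are therefore the distinct components of $R_{\tau,x}$.
\end{proof}

\subsection{Very free curves}

To compare the free components of one class, we refine the filtration attached to an admissible type.

\begin{lem}\label{lem:cut}
Let $\tau$ be admissible, and let $u\in\ZZ$.
There are a dimension vector $\nu=\nu(\tau,u)$ and an algebraic family of subrepresentations $N^u\subseteq M^u$, defined for $v^0$ in a dense open subset of $V^0_\circ$, with the following properties.
\begin{enumerate}
\item For every $M\in v^0+V^{>0}$, the subspace $N=N^u\oplus\bigoplus_{t>u}M^t$ is a subrepresentation of $M$ of dimension $\nu$, and $\Hom(N,M/N)=0$.
\item The morphism $V_\nu\to V$ is surjective and generically finite, and it is \'etale at all the points $(M,N)$ in \textup{(1)}.
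\end{enumerate}
\end{lem}

\begin{proof}
We construct $N^u$ over the function field of $V^0$ and then spread it out.
Set $T=\bigoplus_{t>u}M^t$.
The subrepresentations $N'\subseteq M^u$ with $\Hom(T,M^u/N')=0$ include $M^u$ and are closed under intersection.
Let $N^u$ be the smallest one, and set
\[
 Z=M^u/N^u\oplus\bigoplus_{t<u}M^t.
\]
Admissibility gives $\Hom(T,M^t)=0$ for $t<u$, so $\Hom(T,Z)=0$.

Suppose that there is a nonzero homomorphism $N^u\to Z$, and let $N'$ be its kernel.
Then $M^u/N'$ is an extension of $M^u/N^u$ by a subrepresentation of $Z$.
Hence $\Hom(T,M^u/N')=0$, against the minimality of $N^u$.
We conclude that $\Hom(T\oplus N^u,Z)=0$, and this persists on a dense open subset of $V^0_\circ$.
The subspace $N$ is preserved by $v^0$ and by $V^{>0}$.
It has a filtration with associated graded representation $T\oplus N^u$, and $M/N$ has one with associated graded representation $Z$.
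This proves (1).

The points $(M,N)$ and their $G$-translates give a factorization
\begin{equation}\label{eq:factor}
 G\times V^{\ge0}\dashrightarrow V_\nu\longrightarrow V
\end{equation}
of the action map, which is dominant by the smoothness of \eqref{eq:action}.
So the projective morphism $V_\nu\to V$ is surjective.
By (1), it is unramified at these points.
Since $V_\nu$ is smooth and irreducible, it has the same dimension as $V$, and (2) follows.
\end{proof}

\begin{defi}
A free component $R_\tau$ is \emph{principal} if $\pi_{\nu(\tau,u)}$ is birational for every $u\in\ZZ$.
\end{defi}

Let $f$ be a general member of a free component $R_\tau$, and shift $\tau$ so that it is the type of $f^*\Uc$.
The component $v^0$ is constant along $\PP^1$, so Lemma~\ref{lem:cut} gives a subfamily $\Nc_f\subseteq f^*\Uc$ of dimension $\nu=\nu(\tau,u)$ with underlying bundles
\begin{equation}\label{eq:subfamily}
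 \Nc_{f,i}=\bigl(N^u_i\otimes\Oc(u)\bigr)\oplus\bigoplus_{t>u}M^t_i\otimes\Oc(t).
\end{equation}
It defines a lift $\tilde f\colon\PP^1\to X_\nu$ of $f$ whose image lies in the \'etale locus of $\pi_\nu$.

\begin{prop}\label{prop:nonprincipal}
Let $R_\tau$ be a free component that is not principal.
Then $R_\tau$ contains no very free morphism, and $R_{\tau,x}$ is reducible for general $x\in X$.
\end{prop}

\begin{proof}
Choose $u$ such that $\pi_\nu$ has degree at least two for $\nu=\nu(\tau,u)$.
By Lemma~\ref{lem:cover}, the line bundle $K_{X_\nu/X}$ has linearly independent sections $\sigma_1,\sigma_2$.
It has degree zero on $\tilde f$, because $\tilde f$ avoids the ramification divisor.

Suppose that $R_\tau$ contains a very free morphism.
Then a general $f\in R_\tau$ is very free, and so is $\tilde f$, since $\tilde f^*T_{X_\nu}\cong f^*T_X$.
Two general points of $X_\nu$ are therefore joined by a rational curve on which $K_{X_\nu/X}$ has degree zero.
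The function $\sigma_1/\sigma_2$ is constant on this curve, and hence on $X_\nu$. This is a contradiction.

The first map in \eqref{eq:factor} is dominant, and the second has degree at least two.
Hence the general fiber $G_M$ of the composite is reducible, and Proposition~\ref{prop:fiber} gives the last assertion.
\end{proof}

The next proposition says that a principal component has the most balanced type in its class.

\begin{prop}\label{prop:principal}
Let $R$ and $R'$ be free components of the same numerical class, with general members $f$ and $f'$.
If $R$ is principal, then
\[
 h^0(f^*\Uc_i\otimes\Oc(k))\le h^0(f'^*\Uc_i\otimes\Oc(k))
 \qquad\text{for all }i\in Q_0\text{ and }k\in\ZZ.
\]
In particular, each numerical class has at most one principal component.
\end{prop}

\begin{proof}
Let $\tau=(\alpha^t)$ be the type of $f^*\Uc$, and set $u=-k-1$ and $\nu=\nu(\tau,u)$.
The birational morphism $\pi_\nu$ is an isomorphism over an open subset $X^\circ\subseteq X$ whose complement has codimension at least two.
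We regard $\Nc$ as a subfamily of $\Uc|_{X^\circ}$.
Since $X$ is smooth, $\det\Nc_i$ extends to a line bundle on $X$.

The general free morphisms $f$ and $f'$ have their images in $X^\circ$.
As they are numerically equivalent, the bundles $f^*\Nc_i$ and $f'^*\Nc_i$ have the same rank and degree.
Moreover, $f^*\Nc=\Nc_f$, because the lift of $f$ to $X_\nu$ is unique.
By \eqref{eq:subfamily}, we obtain
\begin{align*}
 h^0(f^*\Uc_i\otimes\Oc(k))
 &=\sum_{t>u}(t-u)\alpha_i^t
 =\chi(f^*\Nc_i\otimes\Oc(k))\\
 &=\chi(f'^*\Nc_i\otimes\Oc(k))
 \le h^0(f'^*\Nc_i\otimes\Oc(k))
 \le h^0(f'^*\Uc_i\otimes\Oc(k)).
\end{align*}
If $R'$ is also principal, then equality holds for all $i$ and $k$ by symmetry.
These numbers determine the splitting of a vector bundle on $\PP^1$.
Hence $f$ and $f'$ have the same type, and $R=R'$ by Proposition~\ref{prop:necessary}.
\end{proof}

\begin{thm}\label{thm:veryfree}
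In Setting~\ref{set:main}, let $\beta$ be a numerical class of curves on $X$.
\begin{enumerate}
\item The space of very free morphisms $\PP^1\to X$ of class $\beta$ is irreducible or empty.
\item For every free component $R$ of class $\beta$, with at most one exception, there is $0\le\nu\le\alpha$ such that $\pi_\nu$ is a generically finite surjection, $h^0(K_{X_\nu/X})\ge2$, and a general member of $R$ lifts to the \'etale locus of $\pi_\nu$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:principal}, at most one free component of class $\beta$ is principal.
By Proposition~\ref{prop:nonprincipal}, the very free morphisms of class $\beta$, if there are any, form an open subset of that component.
This gives (1).
For a free component $R_\tau$ that is not principal, choose $\nu=\nu(\tau,u)$ with $\deg\pi_\nu\ge2$.
Then (2) follows from Lemma~\ref{lem:cover} and the lift defined by \eqref{eq:subfamily}.
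\end{proof}

\begin{rem}\label{rem:manin}
Assume that $-K_X$ is nef and big and that $\beta\ne0$.
For a cover as in (2), the divisor $K_{X_\nu}-c\,\pi_\nu^*K_X$ has positive Iitaka dimension for $c=1$.
For $c<1$, it has negative degree $(1-c)K_X\cdot\beta$ on the free curve $\tilde f$, so it is not pseudoeffective.
Thus $\pi_\nu$ is a breaking map in the sense of \cite[Section~4.2]{Tanimoto}.
Since $\pi_\nu$ is \'etale along $\tilde f$, the component through $\tilde f$ maps generically finitely and dominantly to $R$, so $R$ is accumulating.
Hence $\beta$ has at most one free Manin component.
\end{rem}

\subsection{Kronecker moduli spaces}

Let $Q$ have two vertices and three arrows $1\to2$, so that
\[
 \langle(j,l),(j',l')\rangle=jj'+ll'-3jl'.
\]
Fix $a\ge2$, and set $\alpha=(a,a+1)$ and $\theta(j,l)=al-(a+1)j$.
A point of $V$ is a triple $(B_1,B_2,B_3)$ of linear maps $\CC^a\to\CC^{a+1}$.
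The following lemma is well known (see \cite{FRS}), and we include the short proof.

\begin{lem}\label{lem:kronecker}
These data satisfy Setting~\ref{set:main}, and $V\setminus V^{\st}$ has codimension at least two.
Moreover, $\dim X=a(a+1)$, $\Pic X=\ZZ H$, and $-K_X=3H$.
\end{lem}

\begin{proof}
The vector $\alpha$ is coprime because $a$ and $a+1$ are.
Let $B_1,B_2$ be the multiplications by the two variables from binary forms of degree $a-1$ to binary forms of degree $a$, and let $B_3=0$.
A nonzero proper subrepresentation has dimension $(j,l)$ with $j<a$ and $l\ge j+1$, so $\theta(j,l)\ge a-j>0$.
Thus $V^{\st}\ne\emptyset$, and $\dim X=1-\langle\alpha,\alpha\rangle=a(a+1)$.

The characters of $G/\CC^*$ are the multiples of $\theta$.
A divisorial component of $V\setminus V^{\st}$ would be defined by a nonconstant semi-invariant, necessarily of nonzero weight.
This would trivialize a nonzero power of the ample line bundle $H$, which is impossible.
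Hence the unstable locus has codimension at least two, and $\Pic X=\ZZ H$.
The formula for $K_X$ follows from \eqref{eq:euler}.
\end{proof}

We use the following theorem of Hwang and Mok \cite[Theorem~1]{HM}.
For a free component of least positive degree on a projective manifold, the tangent map from the normalized space of its curves through a general point $x$ to $\Cc_x$ is birational.
This space is the quotient of $\{f\mid f(0)=x\}$ by the connected group $\Aut(\PP^1,0)$, so distinct components of $\{f\mid f(0)=x\}$ give distinct components of $\Cc_x$.

\begin{thm}\label{thm:kronecker}
The least $H$-degree of a nonconstant free morphism $\PP^1\to X$ is $a-1$, and exactly one free component has this degree.
For general $x\in X$, its variety of minimal rational tangents $\Cc_x$ is a union of $a(a+1)/2$ distinct linear spaces of dimension $3a-5$.
\end{thm}

\begin{proof}
We first bound the degree.
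Let $R_\tau$ be a free component, and set $\gamma^u=\sum_{t\ge u}\alpha^t$.
Since $\theta(\alpha)=0$, summation by parts shows that the $H$-degree of its members is
\begin{equation}\label{eq:degree}
 \sum_tt\,\theta(\alpha^t)=\sum_u\theta(\gamma^u).
\end{equation}
Consider a term with $\gamma^u=(j,l)\ne0,\alpha$.
This is the dimension of a subrepresentation of a stable representation, so $\theta(j,l)>0$ and $l\ge j+1$.
If $l\ge j+2$, then $\theta(j,l)\ge2a-j\ge a$.
If $l=j+1$, then $j<a$ and $\theta(j,l)=a-j$, while admissibility gives
\[
 0\le\langle\gamma^u,\alpha-\gamma^u\rangle=\langle(j,j+1),(a-j,a-j)\rangle=(a-j)(1-j),
\]
so that $j\le1$.
Thus every nonzero term of \eqref{eq:degree} is at least $a-1$, with equality only for $\gamma^u=(1,2)$.
Hence a nonconstant free morphism has degree at least $a-1$, and in degree $a-1$ the only possible type of a free component is, up to shift,
\[
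 \alpha^1=(1,2),\qquad\alpha^0=(a-1,a-1).
\]

We check that this type $\tau$ is admissible.
Let $M^1$ have first arrow zero, and let its other two arrows send $1$ to a basis of $\CC^2$.
Let $M^0$ have the identity as its first arrow.
A homomorphism $M^1\to M^0$ vanishes at the first vertex by the first arrow, and then at the second vertex by the other two.
Since $\langle\alpha^1,\alpha^0\rangle=0$, we get $\Ext^1(M^1,M^0)=0$.
Theorem~\ref{thm:classification} and Lemma~\ref{lem:kronecker} now give the first assertion.

Next we count the components of $R_{\tau,x}$ for a general point $x=[M]$, where $M=(B_1,B_2,B_3)$.
For $0\ne y\in\CC^a$, the $(a+1)\times3$ matrix $(B_1y,B_2y,B_3y)$ has rank at least two by stability.
Hence the subrepresentations of dimension $(1,2)$ correspond to the points $[y]\in\PP^{a-1}$ at which its rank is at most two.
The projective variety of $(a+1)\times3$ matrices of rank at most two has codimension $a-1$ and, by the Porteous formula, degree $\binom{a+1}2$.
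Since $M$ is general, we are intersecting it with a general linear space of dimension $a-1$.
Thus $\Fl_\tau(M)$ consists of $\binom{a+1}2$ points, and $R_{\tau,x}$ has the same number of components by Proposition~\ref{prop:fiber}.

It remains to find the tangent directions of each component.
Choose a basis adapted to the corresponding subrepresentation, so that $M$ is given by $v=v^0+v^1\in V^0\oplus V^1$ with $v^0=M^1\oplus M^0$.
Since $V_{(1,2)}\to V$ is generically finite and $M$ is general, the pair $(M^1,M^0)$ is general.
In particular, $\Hom(M^1,M^0)=0$, and both representations have only scalar endomorphisms.
For $M^0$, this follows from the existence of two matrices that generate the full matrix algebra.

Evaluation at $0$ maps $\Gamma_\tau$ onto $P$.
Hence the general members of our component are given by the families $v+z\eta$ for general $\eta\in V^1$.
The tangent vector of such a curve at $z=0$ is the class of $\eta$ in $T_xX=V/[\g,v]$.
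So the tangent directions are dense in the projectivization of the linear subspace
\[
 V^1/(V^1\cap[\g,v])\subseteq T_xX.
\]
Suppose that $\xi=\xi^{-1}+\xi^0+\xi^1\in\g$, decomposed by weight, satisfies $[\xi,v]\in V^1$.
The component of weight $-1$ gives $\xi^{-1}\in\Hom(M^1,M^0)=0$.
The component of weight $0$ then shows that $\xi^0$ is a scalar on each of $M^1$ and $M^0$.
Therefore $V^1\cap[\g,v]=\CC v^1+[\g^1,v^0]$, and the above subspace is the quotient of $\Ext^1(M^0,M^1)$ by the class of the extension $M$.

Since $M$ has only scalar endomorphisms, this class is nonzero and $\Hom(M^0,M^1)=0$.
The subspace thus has dimension $-\langle\alpha^0,\alpha^1\rangle-1=3a-4$, and its projectivization has dimension $3a-5$.
By the theorem of Hwang and Mok, the $\binom{a+1}2$ linear spaces obtained in this way are distinct.
\end{proof}

\begin{rem}\label{rem:reducible}
In Theorem~\ref{thm:veryfree}~(1), ``very free'' cannot be replaced by ``free'', even in large degree.
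On the above variety $X$, the type with $\alpha^k=(1,2)$ and $\alpha^0=(a-1,a-1)$ is admissible for every $k\ge1$.
It gives a free component of degree $k(a-1)$, which is not principal because $\nu(\tau,0)=(1,2)$.
On the other hand, the Fano manifold $X$ contains a very free rational curve, and its multiple covers are very free of degree $k(a-1)$ for infinitely many $k$.
In these degrees there are at least two free components.
\end{rem}

\end{document}
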